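\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\title{Subadjunction for almost minimal log centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry Kawamata's subadjunction theorem over from minimal log canonical centers to subvarieties of positive minimal log discrepancy. Normality and rationality hold under conditions which do not involve the dimension of the ambient variety.
\end{abstract}

\maketitle

\section{Main Result}

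We work over $\mathbb C$. Our aim is to prove the next theorem, whose terms are explained after it.

\begin{theorem}\label{main}
There are integers $c_k\ge2$ and $c_{n,r}\ge2$, with $c_1=2$ and $c_2=6$, which have the following property. Let $(X,D)$ be a log canonical pair of dimension $n$, and $W\subsetneq X$ a subvariety of dimension $k\ge1$. Put
\[
a=\mld(W),\qquad b=\min\{\mld(Z)\ ;\ Z\subsetneq W\}.
\]
\begin{enumerate}
\item If $b>2a$, then $W$ is normal.
\item If $b>c_ka$, then $W$ has rational singularities.
\item Suppose that $X$ is projective, that $rD$ is integral (the coefficient of $W$ is exempt if $W$ is a divisor), and that $b>c_{n,r}a$. Let $H$ be an ample Cartier divisor. Let $t=n+1$, or let $t\ge k+2$ be any rational number such that $K_X+D+tH$ is nef. Then there is a klt pair $(W,D_W)$ with
\[
(K_X+D+atH)|_W\sim_\Q(1-a)(K_W+D_W).
\]
\item Suppose that $(X,D^o)$ is klt for some $D^o$, and that $b>c_{n-1}a$. Then $W$ is the only lc center of some lc pair $(X,D')$. In particular $W$ carries a klt boundary near each of its points.
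\end{enumerate}
\end{theorem}

A \emph{pair} $(X,D)$ consists of a normal quasi-projective variety and an effective $\Q$-divisor such that $K_X+D$ is $\Q$-Cartier. Subvarieties are closed and irreducible. We write $A(F;X,D)$ for the log discrepancy of a prime divisor $F$ over $X$. The pair is \emph{log canonical (lc)}, resp.\ \emph{klt}, if all these numbers are $\ge0$, resp.\ $>0$. The \emph{minimal log discrepancy} $\mld(Z)=\mld(Z;X,D)$ is the infimum of $A(F;X,D)$ over the $F$ whose center is exactly $Z$. We call $Z$ a \emph{non-klt center} if $\mld(Z)\le0$. For an lc pair, $Z$ is an \emph{lc center} if $\mld(Z)=0$, and a \emph{log center} if $\mld(Z)<1$.

When $a=0$, each of the inequalities for $b$ says that $W$ is a minimal lc center. Then (3) is the theorem of Kawamata [Ka, Theorem 1], in the form without an ample term due to Fujino and Gongyo [FG, Theorem 4.1]. We shall use this result and its version for affine $X$ [FG, Theorem 7.2]. Non-minimal lc centers, still with $a=0$, are treated in [FH] and [BFMT].

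The closest results for $a>0$ are those of Koll\'ar [Ko1], that $W$ is seminormal if $a<1/6$, and of Koll\'ar and Kov\'acs [KK], that $W$ is Du Bois if $a$ is small in terms of $n$. For klt $(X,D)$ and such small $a$, Koll\'ar also made $W$ an lc center of another boundary (see the last section of [KK]); statement (4) adds minimality to this. We take the model $Y$ in our proof, and the passage to minimal strata, from these two papers.

The constants in (1) and (2) depend neither on $n$ nor on $D$. The values $2$ and $6$, and the bounds for $t$, are optimal (Remark \ref{sharp}). We do not know whether the klt conclusions in (3) and (4) hold with a constant depending only on $k$; see Remark \ref{genus}. The existence of $c_k$ for $k\ge3$ and of $c_{n,r}$ uses a theorem from the recent preprint [O]. Statement (1), and (2) for $k\le 2$, are independent of it.

\section{Boundedness}

The constants come from the following statement about divisors. It bounds the codimension of a center, and puts no bound on the dimension.

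\begin{theorem}\label{bdd}
For positive integers $m$ and $r$ there is an integer $c=c(m,r)\ge2$ with the following property. Let $Y$ be a $\Q$-factorial klt variety, $E$ an effective Weil divisor, and $\Gamma$ an effective $\Q$-divisor with $r\Gamma$ integral. Assume that $(Y,\Gamma+(1-a)E)$ is lc for a rational number $0\le a<1/(c-1)$. If $Q\subset\operatorname{Supp}E$ is a non-klt center of $(Y,\Gamma+E)$ of codimension at most $m+1$ in $Y$, then
\[
\mld(Q;Y,\Gamma+(1-a)E)\le ca .
\]
When $\Gamma=0$, one can take $c=2$ for $m=1$, and $c=6$ for $m=2$.
\end{theorem}

We use two results. The first is the ACC for log canonical thresholds [HMX, Theorem 1.1]. The second is the theorem on uniform Cartier sections of [O], for the identity contraction:

\smallskip
\noindent$(*)$ \emph{For $d\ge1$ and $\epsilon>0$ there is $\tau(d,\epsilon)>0$ as follows. If $(Y,B)$ is a pair of dimension $d$ all of whose log discrepancies are $\ge\epsilon$, and $y\in Y$ is a closed point, then near $y$ there is an effective Cartier divisor $G\ni y$ such that $(Y,B+\tau(d,\epsilon)G)$ is lc.}

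\begin{proof}
The assertion is clear if $Q$ is a divisor. Otherwise we cut by general hyperplanes, and may assume that $Q$ is a closed point $y$ and that $2\le\dim Y\le m+1$. The divisors $K_Y$, $\Gamma$, $E$ remain $\Q$-Cartier. We work near $y$, and pass to a finite cover, \'etale in codimension $1$, on which $K_Y$, $r\Gamma$ and $E$ are Cartier. Log discrepancies are multiplied by ramification indices [KM, proof of Proposition 5.20], so the hypotheses go up and the conclusion comes down. Now $Y$ is Gorenstein and canonical. Let $\fm$ be the ideal of $y$.

Fix a rational number $0<\tau\le1$ with $\tau\le\tau(d,1/(2r))$ for all $d\le m+1$. Consider the thresholds of effective Cartier divisors with respect to lc pairs of dimension $\le m+1$ with coefficients in $\frac1r\mathbb Z\cup\{\tau\}$. By the ACC, there is an integer $N\ge2$ such that none of them lies in $[1-1/N,1)$. Put $c=N+1$. As $a<1/N$, the pair $(Y,\Gamma+E)$ is lc, and $y$ is an lc center of it.

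It is enough to find $F$ with center $y$ such that $A(F;Y,\Gamma+E)=0$ and $\ord_FE\le N$. Suppose that there is none, and put $B=\Gamma+(1-1/N)E$. Since $A(F;Y,\Gamma+E)\in\frac1r\mathbb Z$, every $F$ with center $y$ satisfies
\[
A(F;Y,B)=A(F;Y,\Gamma+E)+\tfrac1N\ord_FE\ge\tfrac1r .
\]
Write $B=\frac1q\dv(h)$ with $q=rN$. For $j\ge1$ let $h_j$ be a general element of $\mathfrak b_j=(h)+\fm^j$, and let $B_j=\frac1q\dv(h_j)$. On a log resolution of $\mathfrak b_j$, the crepant pull-back of $B_j$ has simple normal crossings. Its coefficients are at most $1-1/r$ over $y$, at most $0$ on the other exceptional divisors, and $1/q\le1/2$ on the moving part. So all log discrepancies of $(Y,B_j)$ are at least $1/(2r)$. By $(*)$, for every $F$ with center $y$,
\[
A(F;Y,0)-\tfrac1q\ord_F\mathfrak b_j\ge A(F;Y,B_j)\ge\tau\ord_F\fm .
\]
Fixing $F$ and taking $j$ large, we get $A(F;Y,B)\ge\tau\ord_F\fm$. Hence $(Y,B+\tau G)$ is lc, where $G$ is the divisor of a general element of $\fm$. By the choice of $N$, the pair $(Y,\Gamma+\tau G+E)$ is lc too. This is impossible, because $G$ passes through the lc center $y$ of $(Y,\Gamma+E)$.

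It remains to treat the case $\Gamma=0$, $\dim Y\le3$, where we allow any $a<1$. If some $F$ with center $y$ has $A(F;Y,0)=1$, then $A(F;Y,(1-a)E)\le a$. Assume that there is no such $F$. If $\dim Y=2$, then $Y$ is smooth. The curve $E$ is singular at $y$, since $y$ is a non-klt center, and the blow-up of $y$ has log discrepancy at most $2a$.

If $\dim Y=3$, then $Y$ is smooth or cDV at $y$ [KM, Corollary 5.40], so it is a hypersurface $\{g=0\}$ in a smooth fourfold $M$. Let $f$ be a function on $M$ which cuts out $E$. Inversion of adjunction on smooth varieties [EMY] gives
\[
\mld(y;Y,\lambda E)=\mld(y;M,\dv(g)+\lambda\dv(f))\qquad(\lambda\ge0).
\]
If $f$ and $g$ both have multiplicity $\ge2$, the blow-up of $y\in M$ gives the bound $4-2-2(1-a)=2a$. Otherwise one of them is a coordinate $u$. Let $p(x_1,x_2,x_3)$ be the restriction of the other one to $\{u=0\}$. By [EMY] again, $y$ is a non-klt center of $(\{u=0\},\dv(p))$. Thus $p$ does not define a smooth point, a Du Val point, a normal crossing point $x_1x_2$, or a pinch point $x_1^2+x_2^2x_3$.

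The reduction to normal forms [KM, 4.25] then yields coordinates in which $p$ has order at least $e=w_1+w_2+w_3$ for one of the weights $w=(1,1,1)$, $(2,1,1)$, $(3,2,1)$. Give $u$ the weight $e$. Both $f$ and $g$ have order at least $e$, so the weighted blow-up of $M$ gives the bound $2e-e-(1-a)e\le6a$.
\end{proof}

We put $c_1=2$, $c_2=6$, $c_k=c(k,1)$ for $k\ge3$, and $c_{n,r}=c(n-1,r)$.

\section{Splitting}

The next theorem explains why only centers of small codimension matter. The morphism $f$ in it need not be proper.

\begin{theorem}\label{split}
Let $S$ be a klt variety, $T\subset S$ an effective Cartier divisor, and $f:T\to W$ a morphism to a quasi-projective variety such that $\cO_W\to Rf_*\cO_T$ has a left inverse. Let $m\ge1$, and assume that every non-klt center of $(S,T)$ of codimension at most $m+1$ in $S$ dominates $W$. Then $W$ is normal. If $m\ge\dim W$, it has rational singularities.
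\end{theorem}

\begin{proof}
Let $\sigma:W'\to W$ be a resolution which is the blow-up of an ideal $J\ne0$. Let $\mathfrak b\subset\cO_S$ be the inverse image of $J\cO_T$. Take a log resolution $\rho:S'\to S$ of $T$ and $\mathfrak b$, and write $\mathfrak b\cO_{S'}=\cO_{S'}(-G)$. The divisor $P=\lceil K_{S'}-\rho^*K_S\rceil$ is effective and exceptional. The Kawamata--Viehweg theorem gives $R\rho_*\cO_{S'}(P)=\cO_S$, hence
\[
R\rho_*\cO_{\rho^*T}(P)=\cO_T .
\]

Let $N$ be the negative part of $P-\rho^*T$. Then $N\le\rho^*T$, and the components of $N$ are the divisors $F\subset S'$ with $A(F;S,T)\le0$. The natural map $\cO_{\rho^*T}\to\cO_{\rho^*T}(P)$ factors through $\cO_N$. Therefore $\cO_T\to R\rho_*\cO_N$ has a left inverse.

Let $\Sigma\subset T$ be the union of the images of those components of $N$ which do not dominate $W$. By assumption it has codimension at least $m+1$ in $T$. Put $T^\circ=T\setminus\Sigma$ and $N^\circ=N\setminus\rho^{-1}(\Sigma)$, and let $f^\circ=f|_{T^\circ}$. No component of $G$ dominates $W$, so $G$ and $N^\circ$ have no common component. Thus $J\cO_{N^\circ}$ is invertible, and $N^\circ\to W$ factors through $W'$. The natural map $\cO_W\to Rf^\circ_*\cO_{T^\circ}$ therefore factors as
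\[
\cO_W\to R\sigma_*\cO_{W'}\to R(f^\circ\rho)_*\cO_{N^\circ}\to Rf^\circ_*\cO_{T^\circ}.
\]

Since $T$ is Cohen--Macaulay, $\mathcal H^i_\Sigma(\cO_T)=0$ for $i\le m$. So $Rf_*\cO_T\to Rf^\circ_*\cO_{T^\circ}$ is an isomorphism on cohomology in degrees $\le m-1$. After truncation we obtain maps
\[
\cO_W\to\tau_{\le m-1}R\sigma_*\cO_{W'}\to\tau_{\le m-1}Rf_*\cO_T\to Rf_*\cO_T\to\cO_W
\]
whose composite is the identity. In degree $0$, this makes $\cO_W$ a direct summand of the torsion free rank one sheaf $\sigma_*\cO_{W'}$. Hence $W$ is normal. If $m\ge\dim W$, the truncation does not change $R\sigma_*\cO_{W'}$. Then $\cO_W\to R\sigma_*\cO_{W'}$ has a left inverse, and $W$ has rational singularities by the criterion of Kov\'acs [Kv].
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be a divisor over $X$ with center $W$ and log discrepancy $a$. On a log resolution, blow up a component of the intersection of $E$ with the pull-back of a general hyperplane section. This shows that $b\le a+1$. So $b>ca$ implies $a<1/(c-1)$, as Theorem \ref{bdd} requires. In particular $a<1$.

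By [KK, Proposition 9 and Lemma 10], there is a projective birational morphism $\mu:Y\to X$ from a $\Q$-factorial klt variety on which $E$ is a divisor, such that $-E$ is $\mu$-semiample and
\[
K_Y+\Gamma+(1-a)E=\mu^*(K_X+D).
\]
Here $\Gamma$ is effective, does not contain $E$, and has coefficient $1$ along the other exceptional divisors. One obtains $Y$ from a dlt modification which extracts $E$ by running the $(-E)$-MMP over $X$, and this MMP cannot contract $E$. Since $-E$ is $\mu$-nef and the fibers are connected, $\mu^{-1}(W)=E$ as sets.

\smallskip
\emph{Proof of} (1) \emph{and} (2). Let $m=1$ in case (1) and $m=k$ in case (2), so that $b>c_ma$. We may assume that $X=\Spec R$, and by [FG] that $a>0$. We shall produce the situation of Theorem \ref{split} near a given closed point $w\in W$.

We use the standard degeneration attached to $E$. For $j\in\mathbb Z$ let $\fa_j=\{g\in R\,;\,\ord_Eg\ge j\}$, so that $\fa_1$ is the ideal of $W$. Put
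\[
\cX=\Spec\bigoplus_{j\in\mathbb Z}\fa_js^{-j},\qquad
X_0=\dv(s)=\Spec\bigoplus_{j\ge0}\fa_j/\fa_{j+1}.
\]
The first algebra is finitely generated because $-E$ is $\mu$-semiample. It is normal, being the intersection of $R[s,s^{-1}]$ with the ring of the valuation $v(\sum g_is^i)=\min(\ord_Eg_i+i)$. The divisor $X_0$ is prime and $\ord_{X_0}=v$.

The morphism $\cX\to X\times\A^1$ is an isomorphism where $s\ne0$, and it restricts to a morphism $\pi:X_0\to W$. The closure of $W\times\mathbb G_m$ in $\cX$ is isomorphic to $W\times\A^1$. Its fiber at $s=0$ is a section $\iota:W\to X_0$ of $\pi$.

Let $(\cX,\cB)$ be the crepant pull-back of the lc pair $(X\times\A^1,D\times\A^1+X\times0)$. The valuation $v$ comes from the blow-up of $E\times0$, so its log discrepancy is $a$. Thus $\cB$ is the closure of $D\times\mathbb G_m$ plus $(1-a)X_0$, and $(\cX,\cB)$ is an lc pair.

Let $F$ be a divisor over $\cX$ with center in $X_0$, and let $Z\subset W$ be the closure of the image of this center. The restriction of $\ord_F$ to $\mathbb C(X)$ is $e\ord_G$, where $e\ge1$ and $G$ is a divisor over $X$ with center $Z$. Computing at the generic point of $G\times0$, where the pair has normal crossings, we find
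\begin{equation}\label{ineq}\tag{$**$}
A(F;\cX,\cB)\ge eA(G;X,D)\ge\mld(Z).
\end{equation}
In particular $X_0$ contains no lc center of $(\cX,\cB)$.

Let $\mathcal V$ be the minimal lc center of $(\cX,\cB)$ through $\iota(w)$, or $\cX$ itself if there is none. It is the closure of $V\times\mathbb G_m$ for a subvariety $V\subset X$. Take an affine neighborhood of $\iota(w)$ which meets only the lc centers through $\iota(w)$, and let $U$ be its intersection with $\mathcal V$. Then $U$ has rational singularities [FG, Theorem 7.2].

On a dlt modification of this neighborhood, choose a stratum which is minimal among those mapping onto $U$; if $\mathcal V=\cX$, this is the whole modification. Adjunction makes it a klt pair [Ko2, \S4.2]. Let $(S,\Delta)$ be a small $\Q$-factorialization of that pair, $g:S\to U$ the induced projective surjection, and $T=\dv(s)\subset S$. No exceptional divisor of the dlt modification lies over $X_0$, so
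\[
\Delta\ge(1-a)T .
\]

We claim that a non-klt center $Q$ of $(S,T)$ of codimension $\le m+1$ dominates $W$ under $f=\pi\circ g|_T$. Indeed, Theorem \ref{bdd} gives
\[
\mld(Q;S,\Delta)\le\mld(Q;S,(1-a)T)\le c_ma .
\]
By the easy direction of adjunction, $\mld(g(Q);\cX,\cB)\le c_ma<b$. The claim now follows from \eqref{ineq}.

In particular the components of $T$ dominate $W$. Hence $W\subset V$, and so $\iota(W)\subset\mathcal V$. Replace $W$ by the neighborhood $\iota^{-1}(U)$ of $w$, remove from $U$ the part of $X_0$ which does not lie over this neighborhood, and shrink $S$ accordingly. The divisor $U_0=\dv(s)\subset U$ now maps to $W$ with the section $\iota$, so $\cO_W\to R\pi_*\cO_{U_0}$ has a left inverse.

As $U$ has rational singularities and $g$ is a proper surjection, $\cO_U\to Rg_*\cO_S$ has a left inverse [Bh, Theorem 2.12]. The function $s$ is a nonzerodivisor on $U$ and on $S$, so derived restriction to $U_0$ gives a left inverse of $\cO_{U_0}\to Rg_*\cO_T$. Thus $\cO_W\to Rf_*\cO_T$ has a left inverse, and Theorem \ref{split} proves (1) and (2).

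\smallskip
\emph{Proof of} (3). We return to $Y$, where $r\Gamma$ is integral. By Theorem \ref{bdd} and $b>c_{n,r}a$, every non-klt center of $(Y,\Gamma+E)$ contained in $E$ maps onto $W$. It follows that this pair is lc. Indeed, a closed point of its non-lc locus would be such a center, whereas $k\ge1$.

We next show that
\[
L=K_Y+\Gamma+t\mu^*H=\mu^*(K_X+D+tH)-(1-a)E
\]
is nef. If not, the cone theorem gives a $(K_Y+\Gamma)$-negative extremal ray on which $L$ is negative. Let $\varphi$ be its contraction, and $\Phi$ a positive dimensional component of a fiber. Since $K_Y+\Gamma$ is $\mu$-nef, $\mu$ is finite on $\Phi$. So $K_Y+\Gamma+t'\mu^*H$ is numerically $\varphi$-trivial for some $t'>t$. As $(Y,\Gamma)$ is lc and $\mu^*H$ is Cartier, [F2, Theorem 1.1] gives $\dim\Phi\ge t'-1>t-1$.

This is absurd if $t=n+1$. In the other case $K_X+D+tH$ is nef, so $E$ is $\varphi$-ample. Then $\dim\Phi\le\dim(\Phi\cap E)+1\le k+1$, because $\Phi\cap E$ is finite over $W$. This contradicts $t\ge k+2$.

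Let $Y\to X'\xrightarrow{\mu'}X$ be the ample model of $-E$ over $X$. Then $K_Y+\Gamma$ is the pull-back of $K_{X'}+\Gamma'$ for an lc pair $(X',\Gamma')$, and $L$ is the pull-back of a nef and $\mu'$-ample divisor $L'$. The divisor $2L'-(K_{X'}+\Gamma')=L'+t\mu'^*H$ is ample. So $L$ is semiample by the base point free theorem for lc pairs [F1, Theorem 13.1].

Choose a general effective $G\sim_\Q\frac a{1-a}L$ with small coefficients. The pair $(Y,\Gamma+E+G)$ is lc, it has the same lc centers as $(Y,\Gamma+E)$, and
\[
K_Y+\Gamma+E+G\sim_\Q\tfrac1{1-a}\,\mu^*(K_X+D+atH).
\]
Put $D'=\mu_*(\Gamma+E+G)$. Then $(X,D')$ is lc and $(1-a)(K_X+D')\sim_\Q K_X+D+atH$. Since $\mu^{-1}(W)=E$, the variety $W$ is a minimal lc center of $(X,D')$. Now [FG, Theorem 4.1] gives a klt pair $(W,D_W)$ with $(K_X+D')|_W\sim_\Q K_W+D_W$.

\smallskip
\emph{Proof of} (4). Here we use a different model. For small rational $\delta>0$, the pair $(X,(1-\delta)D+\delta D^o)$ is klt and $E$ has log discrepancy $<1$ for it. By [BCHM], there is a $\Q$-factorial $\mu:Y\to X$ which contains $E$ and has no other exceptional divisor, and we can run the $-(K_Y+E)$-MMP over $X$. All the models in it are klt.

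No step $\phi:Y_1\to Y_2$ contracts $E$. For otherwise $K_{Y_1}+E=\phi^*K_{Y_2}+A(E;Y_2,0)E$ would be negative on the contracted curves. We may thus assume that $-(K_Y+E)$ is $\mu$-semiample.

The crepant pull-back of $D$ to $Y$ is at least $(1-a)E$. Applying Theorem \ref{bdd} with $\Gamma=0$ as in the proof of (3), we see that $(Y,E)$ is lc and that all its lc centers map onto $W$. For a sufficiently ample $H$, take a general effective $G\sim_\Q\mu^*H-(K_Y+E)$ with small coefficients, and put $D'=\mu_*(E+G)$. Then $(X,D')$ is lc and $W$ is its only lc center. The last assertion follows from [FG, Theorem 7.2].
\end{proof}

\begin{remark}\label{sharp}
In these examples $W$ is a hypersurface, $D=(1-a)W$, and $a>0$ is small.

For a nodal cubic in $\A^2$ we have $b=2a$, and $W$ is not normal.

For $W=\{x^2+y^3+z^6=0\}\subset\A^3$, the pair $(\A^3,W)$ is lc. Its divisors of log discrepancy $0$ over the origin are the monomial combinations of $W$ and the $(3,2,1)$-weighted blow-up. Hence $b=6a$, and the singularity is not rational.

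For a smooth hypersurface $W\subset\mathbb P^n$ and a hyperplane $H$, we have $b=1+a$ and
\[
(K_X+D+atH)|_W\sim_\Q(1-a)K_W+a(t-n-1)H|_W .
\]
So (3) fails for every $t<n+1=k+2$. Taking $W$ of large degree, we see that the factor $1-a$ in (3) cannot be dropped either.
\end{remark}

\begin{remark}\label{genus}
When $n$ is unbounded, smallness of $a$ alone does not even give an lc boundary on $W$. We construct examples with $k=2$.

Let $C$ be a smooth projective curve of genus $g\ge2$, let $d>2g$, and put $a=g/d$. In $C^{(d)}\times C^{(d)}$ consider the divisor of pairs with a common point. Its crepant pull-back to $C^d\times C^d$ is
\[
\textstyle\sum\{p_i=q_j\}-\sum_{i<j}\{p_i=p_j\}-\sum_{i<j}\{q_i=q_j\}.
\]
Blowing up the diagonals resolves it. The diagonal of $\alpha$ points $p_i$ and $\beta$ points $q_j$ has log discrepancy $\frac12((\alpha-\beta)^2+\alpha+\beta)-1\ge0$. So the divisor is lc, and so is its restriction $\Theta$ to a general fiber $P=|L_1|\times|L_2|$ of the Abel--Jacobi map.

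With $h=\cO_P(1,1)$ we have $\Theta\sim dh$ and $-K_P\sim(d-g+1)h$, so $(P,(1-a)\Theta)$ is a klt log Fano pair. The normalization $\Theta^\nu$ is the incidence variety, a $(\mathbb P^{d-g-1})^2$-bundle over $C$. On it, $K_{\Theta^\nu}+(d-g)h$ is the pull-back of $L_0=K_C+L_1+L_2$.

The divisor $\Theta$ is nodal in codimension $1$, and the blow-ups of the components of its double locus have log discrepancy $2a<1$. Extract them by a $\Q$-factorial $Y\to P$, and let $F$ be their sum. Then $Y$ is of Fano type, and
\[
M=(d-1)h-F\sim_\Q\tfrac12\Theta_Y+(\tfrac d2-1)h
\]
is big, where $\Theta_Y$ is the strict transform. By adjunction, sections of $jM$ restrict on $\Theta^\nu$ to sections of $jL_0$. For $j=1$ all sections arise in this way, because $H^1(P,\cO_P(-h))=0$. So the center of $\Theta$ on the ample model $Z$ of $M$ is isomorphic to $C$.

Add a general divisor $\Q$-linearly equivalent to $h$ to $(1-a)\Theta$, and transport the pair crepantly to $Z$. We get a klt pair $(Z,D_Z)$ with $K_Z+D_Z\sim_\Q0$ and $\mld(C)\le g/d$. The cone $(X,D)$ over it, for a sufficiently ample polarization, is lc. It contains a normal cone $W$ over $C$ with $\mld(W)\le g/d$. Since $g\ge2$, no pair $(W,D_W)$ is lc.

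These surfaces do not have rational singularities, so $b\le6\mld(W)$ by Theorem \ref{main}. They therefore leave open whether $b>c_ka$, with a possibly larger $c_k$, forces a klt boundary on $W$.
\end{remark}

\end{document}
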